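\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A 6-flow theorem for signed cubic graphs\\ with small edge-cuts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bouchet's $6$-flow conjecture for the $3$-edge-connected cubic
signed graphs whose nontrivial $3$-edge-cuts are arranged along a single
chain, apart from arbitrarily many cuts with an elementary side.
Edge-cuts of size $4$ are allowed throughout the chain. This extends
Nurse's theorem on cyclically $5$-edge-connected cubic graphs. The
conjecture remains open, even for $3$-edge-connected graphs.
\end{abstract}

\section{Introduction}
Seymour \cite{Sey} proved that every bridgeless graph has a nowhere-zero
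$6$-flow, and Bouchet \cite{Bou} conjectured that the same bound holds for
every flow-admissible signed graph. DeVos et al.\ \cite{DLLLZZ} obtained
the bound $11$. Luo, M\'a\v cajov\'a, \v Skoviera and Zhang \cite{LMSZ}
obtained $8$ when the underlying graph has a nowhere-zero $4$-flow, and
DeVos, Nurse and \v S\'amal \cite{DNS} obtained $8$ when it is
$3$-edge-connected. The general bound has since been lowered to $9$ by Han
et al.\ \cite{HLLZ} and to $8$ by Echeverr\'ia and Henderschedt \cite{EH}.

It suffices to prove the conjecture for cubic graphs. The earlier result
closest to ours is the following.

\begin{theorem}{\rm (Nurse \cite{Nur})}
Every flow-admissible cyclically $5$-edge-connected cubic signed graph has
a nowhere-zero $6$-flow.
\end{theorem}

Nurse turns a $\Z_6$-flow into an integer flow by means of a perfect
matching. Edge-cuts of size $3$ and $4$ can destroy this matching. We
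construct the $\Z_6$-flow so that too few of them are harmful.

Let $G$ be cubic and $3$-edge-connected. A \emph{$k$-pole} is a vertex set
that induces a $2$-connected subgraph and is left by exactly $k$ edges. A
$4$-pole is \emph{essential} if its complement is also a $4$-pole. A
$3$-pole is \emph{elementary} if it contains no unbalanced $3$-pole other
than itself and no unbalanced essential $4$-pole.

\begin{theorem}\label{main}
Let $(G,\sigma)$ be a flow-admissible $3$-edge-connected cubic signed
graph. If it has no three pairwise disjoint non-elementary $3$-poles, then
it admits a nowhere-zero $6$-flow.
\end{theorem}

A \emph{$3$-sum} of two cubic graphs deletes a vertex from each and joins
the loose edges in pairs. The poles attached in step (2) below are
elementary, and any three disjoint $3$-poles include one of them. Hence we
have the following corollary, with no restriction on the signature.

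\begin{corollary}
A flow-admissible signed graph admits a nowhere-zero $6$-flow if its
underlying graph can be built as follows.
\begin{itemize}
\item[\rm (1)] Take cyclically $4$-edge-connected cubic graphs
$G_1,\dots,G_m$, and join each $G_i$ to $G_{i+1}$ by a $3$-sum.
\item[\rm (2)] At any number of the remaining vertices, form a $3$-sum with
$K_4$ or with a cyclically $5$-edge-connected cubic graph.
\end{itemize}
\end{corollary}

These results fall short of the conjecture, and they do not lower the
general bound $8$. The hypothesis on $3$-poles is needed because we could
prove Lemma~\ref{node} only for elementary poles. Cuts of size $1$ and $2$
are not treated.

\section{Terminology and notation}
We follow \cite{LMSZ} for signed graphs, switching, orientations and flows.
From now on $G$ is cubic and $3$-edge-connected, with vertex set $V$. We
identify a vertex set with the subgraph it induces, and write
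$d(X)=|\delta(X)|$. A \emph{pole} is a $3$-pole or a $4$-pole. The edges
leaving a pole are its \emph{terminals}. They are numbered $1,2,\dots$, and
their ends $t_1,t_2,\dots$ in the pole are distinct.

A set with $d(X)=3$ is a vertex or a $3$-pole. A set with $d(X)=4$ is a
$4$-pole or consists of two sets with $d=3$ joined by one edge. In
particular, a non-essential $4$-pole inside a minimal $3$-pole $W$ has the
form $W-t_i$.

An \emph{assignment} on $X$ gives nonzero values in $\Z_6$ to the edges
incident with $X$, with conservation at each vertex of $X$. The value of an
edge of $\delta(X)$ is always read as its outflow from $X$. An edge is
\emph{odd} or \emph{even} according to its value, and its \emph{residue} is
its value modulo $3$. An odd edge may have any residue, and an even edge
has residue $\pm1$. Let $\pi(X)\in\Z_2$ count the negative odd edges inside
$X$.

Represent the values by integers $f(e)\in\{\pm1,\pm2,3\}$. The
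\emph{excess} of $X$ is one sixth of the total net outflow of $f$ at the
vertices of $X$. A proper nonempty set $X$ is \emph{light} if
$\sum_{e\in\delta(X)}|f(e)|\le4$. The absolute values on $\delta(X)$ are
then $1,1,2$ or $1,1,1,1$. A light set with odd excess is \emph{bad}. These
notions are invariant under switching. If $s$ is the sum of $f$ over
$\delta(X)$, then
\begin{equation}\label{exc}
\text{excess of }X\equiv s/2+\pi(X)\pmod 2 .
\end{equation}
Thus a light $3$-pole whose odd terminals have values $x,y\in\{\pm1\}$ is
bad if and only if $xy\neq(-1)^{\pi(X)}$. A balanced light set has excess
$0$, so every bad set is unbalanced.

\section{Lemmas}
We use three known results.

\begin{lemma}\label{known}
\begin{itemize}
\item[\rm (1)] {\rm \cite{DLLLZZ}} Every flow-admissible signed graph has a
nowhere-zero $\Z_6$-flow with an even number of negative odd edges.
\item[\rm (2)] {\rm \cite{DNS}} Let $v$ be a vertex of degree $3$ in a
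$2$-edge-connected unsigned graph. Any three outflows at $v$ from
$\{\pm1,\dots,\pm5\}$ with sum $0$ extend to a nowhere-zero $6$-flow.
\item[\rm (3)] {\rm \cite{DNS}} Let $H$ be a $2$-connected subcubic signed
graph. Suppose that $d_H(X)+\sum_{v\in X}(3-\deg v)$ is at least $3$ for
every nonempty $X$, and at least $4$ if $X$ is balanced and $|X|\ge2$. Then
$H$ is an unbalanced circuit or has a balanced circuit through two vertices
of degree $2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{uncross}
Let $U$ be a $3$-pole and $K$ a pole such that $K\cap U$, $K-U$, $U-K$ and
$V-(K\cup U)$ are nonempty. Then $K$ is a $4$-pole and
$d(K\cup U)=d(U-K)=3$.
\end{lemma}

\begin{proof}
As $K$ is $2$-connected, $d(K\cap U)+d(K-U)\ge d(K)+4$. Each of the sums
$d(K\cap U)+d(K\cup U)$ and $d(K-U)+d(U-K)$ is at most $d(K)+3$. Adding
them gives $d(K\cup U)+d(U-K)\le d(K)+2$, and both terms on the left are at
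least $3$.
\end{proof}

The next lemma is a quantitative form of the matching argument of
\cite{Nur}; a related count appears in \cite{EH}.

\begin{lemma}\label{lift}
If a nowhere-zero $\Z_6$-flow on $(G,\sigma)$ has $\pi(V)=0$ and no six
pairwise disjoint bad poles, then $(G,\sigma)$ has a nowhere-zero $6$-flow.
\end{lemma}

\begin{proof}
Give each half-edge $h$ the weight $w(h)\in\{1,\dots,5\}$ congruent to its
outflow. After switching, the weights at every vertex sum to $6$. The two
weights of a negative edge are equal, and those of a positive edge sum to
$6$. Subdivide each positive edge. This gives an edge-weighted graph $G'$
in which every vertex has weighted degree $6$.

Suppose that $G'$ has a perfect matching. Give $h$ the outflow $w(h)-6$ if
it lies in a matching edge, and $w(h)$ otherwise. The result is a
nowhere-zero $6$-flow.

Now suppose that it has none. The order of $G'$ has the parity of its total
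edge weight, which is $\pi(V)=0$. By Tutte's theorem \cite{Tut}, there is a
set $S$ such that $G'-S$ has at least $|S|+2$ odd components. The edges
leaving a component have even total weight, at least $4$, and these totals
sum to at most $6|S|$. Hence at least six odd components have total $4$.

Let $K$ be one of them and put $X=K\cap V$. The edges leaving $K$
correspond to those of $\delta(X)$ and have weights $|f(e)|$, so $X$ is
light. Let $j$ count the odd edges of $\delta(X)$ whose subdividing vertex
lies in $K$. Then $s/2\equiv j\pmod 2$. The total weight inside $K$ is
$3|K|-2$, and it is congruent to $\pi(X)+j$ modulo $2$. By \eqref{exc}, $X$
is bad. If $X$ is not a pole, it consists of two light sets with $d=3$, and
one of these is a bad pole. We have found six disjoint bad poles, a
contradiction.
\end{proof}

For the rest of this section, assume that every $3$-pole is unbalanced.
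Call an edge \emph{loose} if it is required to be even but its value is
ours to choose, and call its end loose too. We repeatedly extend
assignments along a path or circuit of odd edges when all other incident
edges are even. Two cases always succeed.
\begin{itemize}
\item With two loose vertices, we may prescribe both end edges of a path,
or one edge of a circuit. Indeed, $\pm1\pm1$ takes every value in $\Z_3$.
\item An unbalanced circuit needs no loose vertex, since $2$ is invertible
in $\Z_3$.
\end{itemize}
The following is Seymour's argument \cite{Sey}.

\begin{lemma}\label{sey}
Every proper subset $Z$ of $V$ has an assignment with all of $\delta(Z)$
even. If $Z$ is balanced, then $\pi(Z)=0$.
\end{lemma}

\begin{proof}
Regard $\delta(Z)$ as loose. Either some vertex has two loose edges, or an
end-block of $Z$ contains a circuit through two loose vertices. Apply
induction to what remains after removing this vertex or circuit, and
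extend. The odd edges form disjoint circuits, which gives the last claim.
\end{proof}

By negating the assignment we may also prescribe the even value of one edge
of $\delta(Z)$. The next lemma adapts the parity arguments of
\cite{DLLLZZ,DNS}.

\begin{lemma}\label{parity}
Let $Y\neq V$ be $2$-connected and unbalanced, and let
$S\subseteq\delta(Y)$. In each of the following cases, both values of
$\pi(Y)$ occur among the assignments on $Y$ whose odd edges in $\delta(Y)$
are exactly $S$:
\begin{itemize}
\item[\rm (1)] $|S|=2$, or $S=\delta(Y)$ and $|S|=4$;
\item[\rm (2)] $S=\emptyset$ and $Y$ is not a circuit of even length.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A \emph{linkage} is a system $J$ of disjoint paths in $Y$ pairing the
ends of $S$. One exists because $Y$ is connected and subcubic. Any
assignment on $Y-V(J)$ from Lemma~\ref{sey} extends along $J$.

Suppose first that $Y-V(J)$ is balanced for every linkage. The symmetric
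difference of a linkage with an unbalanced circuit then consists of a
linkage of the opposite sign and some balanced circuits. The two linkages
give both parities.

Otherwise choose $J$ and an unbalanced component $R$ of $Y-V(J)$ with $|R|$
minimum, and let $B$ be an unbalanced block of $R$. Label each edge from
$R$ to $J$ by the vertex of $B$ from which it is reached. At least two
labels occur, and at least three if $|S|=4$. So on some path of $J$ two
consecutive attachments of $R$ have different labels. They are joined
through $R$ by paths of both signs. Rerouting $J$ along these gives two
linkages of opposite signs. Outside $R$ they leave the same components, and
inside $R$ they leave balanced components by minimality. Both parities
follow.

(2) Use induction on $|Y|$, and regard $\delta(Y)$ as loose. An unbalanced
circuit of odd length can be made all odd. It can also be made all even,
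after switching it to be all negative. So assume that $Y$ is not a circuit.

We are done if an unbalanced circuit $N$ has an ear $P$ through two loose
vertices. Indeed, delete the interior of $P$, and apply (1) to the block
$B$ containing $N$, with $S$ the end edges of $P$. Each component of the
rest has at most one edge to $B$ and is handled by Lemma~\ref{sey} and
negation. Finally extend along $P$. We therefore assume that there is no
such ear.

By Lemma~\ref{known}(3), some balanced circuit $D$ contains loose vertices
$a$ and $b$. Call the components of $D-\{a,b\}$ its \emph{arcs}.

\medskip\noindent{\bf Case 1.} $Y-V(D)$ has an unbalanced block $B$.

If $B$ is not an even circuit, apply induction to $B$ and extend as above,
finishing with $D$. Let $B$ be an even circuit. The edges from $B$ to $Y-B$
lead to $D$ along disjoint paths. No two of these end on the same arc,
since that would give an excluded ear. Hence there are exactly two such
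edges, and they are the end edges of an ear $P$ through $a$.

Fix an assignment on $Y-B-V(P)$. Because $a$ is loose, the pairs of end
residues that do not extend along $P$ form a bijection. Now give $B$
nonzero residues so that each of its loose vertices has two equal outflows
along $B$. There are four ways to do so. As $B$ is even and unbalanced,
they put the pairs $(\pm1,0)$ and $(0,\pm1)$ on the ends of $P$, and one of
these extends. Either of the two paths of $B$ between the ends of $P$ may
now be declared odd, which gives both parities.

\medskip\noindent{\bf Case 2.} $Y-V(D)$ is balanced.

Then $D$ gives $\pi(Y)=0$. Switch so that $D$ is positive. It has a
negative ear, and every negative ear joins different arcs. Choose one for
which the subpath $Q$ of $D$ joining its ends through $a$ is minimal. Let
$N$ consist of this ear and the other subpath of $D$. An unbalanced circuit
disjoint from $N$ would contain a negative ear with both ends interior to
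$Q$, which is impossible. So $Y-V(N)$ is balanced, and $N$ gives
$\pi(Y)=1$.
\end{proof}

A \emph{node} is a vertex or an elementary $3$-pole. An assignment on a
node is \emph{clean} if no pole contained in the node is bad.

\begin{lemma}\label{node}
Every node $W$ has a clean assignment with all terminals even. For any two
terminals, it also has a family of clean assignments, all with the same odd
edges, in which exactly these two terminals are odd and:
\begin{itemize}
\item[\rm (1)] for either value of the third terminal, the pairs of
residues realized on the odd terminals include a bijection of $\Z_3$;
\item[\rm (2)] no two pairs that are never realized share a coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
This is clear for a vertex. Otherwise the unbalanced poles in $W$ are among
$W$ and the sets $W-t_i$, so Lemma~\ref{sey} gives the first claim.

Let the odd terminals be $1$ and $2$. Consider a $t_1$--$t_2$ path $P$
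through $t_3$. A \emph{bridge} of $P$ is a chord, or a component of
$W-V(P)$ with its attaching edges. Choose $P$ and a bridge $R$ such that
$P\cup R$ is unbalanced and $R$ has as few inner vertices as possible.
Switch so that $P$ is positive.

Suppose that $R$ has at least two inner vertices. It then has at least four
attachments, so at least two pairs of consecutive attachments are not
separated by $t_3$. We claim that $P\cup R$ stays unbalanced when the
segment of $P$ between one of these pairs is deleted. This is clear if the
interior of $R$ is unbalanced. Otherwise switch that interior to be
positive. Both signs occur on the attaching edges, and at most one segment
separates the positive ones from the negative ones. This proves the claim.
Rerouting $P$ through $R$ in place of that segment gives a smaller choice
of $R$, a contradiction.

Thus $R$ is a negative chord, or a vertex with edges of both signs. In both
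cases an even assignment on $R$ sends a nonzero total residue into $P$.
Assign the other bridges by Lemma~\ref{sey}. The residues $x,y$ on
terminals $1,2$ then satisfy $x+y=c$, where $x$ is arbitrary and $c$ is the
total residue entering $P$. Since terminal $3$ has nonzero residue, we can
negate the other bridges if necessary so that their contribution together
with terminal $3$ is nonzero. The two signs on $R$ now give both $c=0$ and
some $c\ne0$.

If $xy\neq0$, then $xy=-1$ when $c=0$, and $xy=1$ when $c\neq0$. So for one
of these two values of $c$, the pole $W$ is never bad. The set $W-t_3$ can
be bad only if $W$ is bad. The sets $W-t_1$ and $W-t_2$ are left by the
even terminal $3$, so they are not light. This proves (1). Negation
supplies the third value of $c$. Only two opposite pairs with $xy\ne0$ are
then excluded, which proves (2).
\end{proof}

We now turn to $4$-poles. Fix a set $Z$ partitioned into nodes, and regard
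each node as a vertex. Assume the following.
\begin{itemize}
\item[(C)] Every union of at least two nodes has $d\ge4$, except possibly
$Z$ itself.
\end{itemize}
All sets below are unions of nodes, and all assignments are clean on nodes.

A \emph{bead} is a $4$-pole, or a pair of adjacent nodes carrying terminals
$1,3$ and $2,4$ respectively. Terminals $1,2$ form its \emph{entry} and
$3,4$ its \emph{exit}. A \emph{gap} is a pair of edges separating
$\{t_1,t_2\}$ from $\{t_3,t_4\}$ within the bead. By (C), both sides of a
gap are beads. The sides containing $t_1,t_2$ are called \emph{prefixes}.
Prefixes are nested, for otherwise their two differences would have only
four boundary edges in total.

An assignment on a bead is \emph{tidy} if no unbalanced $4$-pole properly
inside it is light and no gap has both values in $\{\pm1\}$. With an even
entry, a pair of exit values is \emph{accepted} if some tidy assignment has
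these values. With an odd entry, we require three such assignments, in
which each entry terminal takes all three odd values.

\begin{lemma}\label{bead}
For either parity of its entry, a bead is of one of two types:
\begin{itemize}
\item \emph{closed}: every pair of even exit values is accepted;
\item \emph{open}: some pair of even exit values, and every pair of odd
exit values, is accepted.
\end{itemize}
The odd edges can be chosen to depend only on the parity of the exit. A
bead with odd entry and no gap is closed.
\end{lemma}

The proof uses a refinement of Lemma~\ref{sey} that we call
\emph{peeling}. It applies Lemma~\ref{bead} only to the poles that it
contracts, which permits induction.

\medskip\noindent{\bf Peeling.}
We maintain a graph $R$ with loose edges. Its vertices are nodes, vertices
of degree $2$ called \emph{bars}, and possibly one special vertex $z$ that
is never removed. An unbalanced $4$-pole made of nodes of $R$ is
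\emph{active} if it has no loose terminal. Two active poles that meet share
at least two nodes, so their union is active by (C) and submodularity.
Contract the maximal active poles to obtain $R^*$.

A \emph{piece} is a node with at least two loose edges, a bar with a loose
edge, or a circuit of $R^*$ containing a bar or two loose nodes. When a
circuit is removed, its edges are declared odd. Each contracted pole on it
is regarded as a bead with odd entry. A closed pole is deleted, and an open
pole is replaced by a bar carrying its two exit edges. All other edges at a
removed piece are declared even and become loose. A circuit through $z$ is
called a \emph{passage}.

A vertex other than $z$ of degree at most $1$ in $R^*$ is a piece. If there
is none, take an end-block, with the block tree rooted at $z$ when $z$ is
present. Suppose that it avoids $z$ and has no bar. At most two edges leave
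it through its cut vertex, so by (C) it has two loose nodes. If it has no
cut vertex, this follows from $d\ge3$. Thus every end-block avoiding $z$
contains a piece.

Values are chosen first at $z$ and then on the pieces in reverse order of
removal. Chords receive arbitrary even values. A bar only selects exit
values; its pole is filled in together with the circuit that created it. A
bar removed by itself takes an accepted even pair or its negative. A bar on
a circuit takes an odd pair with at least one residue $0$.

Along a circuit, each node and each contracted pole transmits residues by a
bijection. If the circuit avoids $z$ and has a bar, start with residue $0$
just after that bar and propagate, leaving every bar with residue $0$. If
it has no bar, it has two loose nodes. By Lemma~\ref{node}(2), each of them
excludes at most one residue on the segment between them. So we can even
meet one \emph{demand}: a prescribed value on one edge, or prescribed
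values on both edges at $z$.

A circuit with a bar can also meet a demand if we \emph{release} one of its
bars, allowing it any odd pair. We then propagate from both sides towards
that bar. In return, we demand residue $0$ on an entry terminal of the
corresponding pole. This demand falls on an earlier circuit, so the process
terminates. Hence any one circuit can be given a demand, provided that all
bars were created by the peeling itself.

Finally, consider the step at which an active pole ceases to be active.
Either it gains a loose terminal, or it lies in a contracted pole on the
removed circuit. In the second case it is protected by tidiness, or it is
that contracted pole, which has an even terminal or one of residue $0$. So
no unbalanced $4$-pole of $R$ ends up light. Moreover, the set of odd edges
depends only on the sequence of pieces, and not on the values.

\begin{proof}[Proof of Lemma~\ref{bead}]
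Use induction on the size of the bead $X$. By Lemma~\ref{node}, two
adjacent nodes are closed for an odd entry and open for an even entry. Let
$X$ be a $4$-pole.

\medskip\noindent{\bf Case 1.} $X$ has a gap.

Let $A$ be the smallest prefix and put $B=X-A$. If $A$ is closed for the
given entry, which always holds for an odd entry, give $B$ an even entry.
Otherwise give $B$ an odd entry with residue $0$ on one terminal; the open
bead $A$ accepts the resulting values. In both cases $X$ inherits the type
of $B$, and no gap has both values in $\{\pm1\}$.

It remains to consider a $4$-pole $K\subsetneq X$ meeting both $A$ and $B$.
It contains both edges between them, so $d(K\cap A)=d(K\cap B)=4$ by (C).
If $A-K$ were nonempty, it would be a prefix, since it needs at least three
boundary edges. Thus $A\subseteq K$. In the same way, $B-K$ is cut off by a
gap. Hence $K$ is not light.

\medskip\noindent{\bf Case 2.} $X$ has no gap and the entry is odd.

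Contract the maximal unbalanced $4$-poles of $X$ that avoid $t_4$. We claim
that there is a $t_1$--$t_2$ path through $t_4$. Otherwise a contracted
pole $U$ separates a component $Y\ni t_4$ from $t_1$ and $t_2$. At least
two edges join $Y$ to $U$, and $d(U\cup Y)\ge4$. So there are exactly two,
and $t_3\in Y$. These two edges form a gap, a contradiction.

Remove this path as we would a circuit, and peel the rest with terminal $3$
regarded as loose. Negating the values on the rest, if necessary, gives
terminal $3$ its prescribed even value. Terminal $4$ may take either even
value, and it prevents every $4$-pole containing $t_4$ from being light.
Propagating along the path shows that $X$ is closed.

\medskip\noindent{\bf Case 3.} $X$ has no gap and the entry is even.

Make the entry loose, join both exit terminals to a special vertex $z$, and
peel. An end-block containing $z$ has a bar or, by (C), two loose nodes, so
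the peeling can always continue. If no passage is used, the two edges at
$z$ may take any even values, and $X$ is closed. If a passage is used, a
demand gives them any odd values. Peeling with all four terminals loose
supplies an even pair, so $X$ is open.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Use induction on $|V|$. Suppose that a $3$-pole is balanced. Contracting it
preserves the hypotheses, and a $6$-flow on the contracted graph extends by
Lemma~\ref{known}(2). So assume that every $3$-pole is unbalanced. By
Lemmas~\ref{known}(1) and~\ref{lift}, we may also assume that there are six
disjoint unbalanced poles. We construct a nowhere-zero $\Z_6$-flow with
$\pi(V)=0$ and at most five disjoint bad poles.

We shall use the following observation. If $Y$ is a minimal unbalanced
pole, then every unbalanced pole meeting $Y$ contains at least two terminal
vertices of $Y$. So at most two disjoint bad poles meet $Y$. The same holds
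if $Y$ is an elementary $3$-pole.

Call a vertex set \emph{live} if it has an unbalanced block that is not an
even circuit.

\medskip\noindent{\bf Step 1.} Preparation.

Suppose first that there are no two disjoint $3$-poles. Let $Y_0,Y_1$ be
disjoint minimal unbalanced poles, and let $N$ be an unbalanced circuit in
$Y_1$. Take single vertices as nodes; then $V-V(N)$ satisfies (C). This set
is live. Otherwise $Y_0$ is a $4$-circuit whose terminals lead to $Y_1$
directly or through distinct components of $G-Y_0-Y_1$. Each such component
sends at least two edges to $Y_1$. This forces $V=Y_0\cup Y_1$, contrary to
the existence of six disjoint poles. Go to Step~2 with $R=V-V(N)$.

Otherwise choose disjoint minimal $3$-poles $W_0,W_1$ so that as many
non-elementary $3$-poles as possible contain one of them. Suppose that a
non-elementary $3$-pole $X$ avoids both, and let $W\subseteq X$ be a
minimal $3$-pole. Replacing $W_i$ by $W$ is no improvement. Hence, for
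$i=0,1$, some non-elementary $3$-pole $X_i$ contains $W_i$ but neither $W$
nor $W_{1-i}$. By Lemma~\ref{uncross}, $X,X_0,X_1$ are pairwise disjoint, a
contradiction. Thus every $3$-pole avoiding $W_0\cup W_1$ is elementary.
Take these poles and the remaining single vertices as nodes.

Let $N$ be an unbalanced circuit in a minimal unbalanced pole
$Y_1\subseteq W_1$. Lemma~\ref{uncross} has the following consequences for
any pole $Y\subseteq W_0$.
\begin{itemize}
\item Every $3$-pole avoiding $Y$ and $N$ is a node. So (C) holds on the
complement of $Y\cup V(N)$.
\item Every $4$-pole avoiding $Y$ and $N$ is a union of nodes or lies
inside a node.
\item A pole that avoids $N$ and meets $W_0$ either lies in $W_0$ or
contains all but at most one vertex of $W_0$.
\end{itemize}

Remove $N$, contract $W_0$ to the special vertex $z$, and peel. An
end-block containing $z$ has a bar or two loose nodes, because its vertices
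together with $W_0$ form a set with $d\ge3$. If a passage is selected, go
to Step~3 before removing it. Otherwise only $W_0$ remains, with three
loose terminals. It is live, and we go to Step~2 with $R=W_0$.

In both cases $N$ is declared odd and receives its values last. This is
possible because it is unbalanced.

\medskip\noindent{\bf Step 2.} Reaching an unbalanced pole.

Now $R$ is live, its nodes are vertices, and it has no bars. If at any time
some piece passes through a contracted pole, go to Step~3. Otherwise keep
removing pieces that leave $R$ live. End-blocks away from a live block can
always be peeled, so we stop with $R$ $2$-connected, unbalanced, and not an
even circuit.

We claim that no active pole remains. Suppose that $X$ is a maximal one,
and let $D$ be a piece, with loose vertices $a$ and $b$. Then $D$ avoids
all active poles, and $R-V(D)$ is not live. So $X$ is a $4$-circuit and a
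block of $R-V(D)$. None of its terminals is loose, so they lead to $D$
along four disjoint paths of $R^*$. Two of these end in the same component
of $D-\{a,b\}$. This gives a circuit of $R^*$ through $a$, $b$ and $X$, a
contradiction.

The odd edges outside $R$ are already determined. By
Lemma~\ref{parity}(2), we can choose an assignment on $R$ that makes
$\pi(V)=0$, and then extend it through the removed pieces and $N$. Every
bad pole meets $N$ or contains all but at most one vertex of $W_0$. At most
three such poles are disjoint, so Lemma~\ref{lift} completes the proof in
this case.

\medskip\noindent{\bf Step 3.} Adjusting the parity.

We have a piece $D$ that passes through $X$ by terminals $1$ and $2$. Here
$X$ is $W_0$ or a maximal active $4$-pole. We choose a pole $Y\subseteq X$.
If $X=W_0$, let $Y$ be a minimal unbalanced essential $4$-pole in $X$, or
$X$ itself if there is none. If $X$ is a $4$-pole, let $Y$ be a minimal
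unbalanced pole in the smallest unbalanced prefix of $X$, counting $X$ as a
prefix. In each case, $Y$ is an elementary $3$-pole or an essential minimal
unbalanced $4$-pole.

Make $Y$ the special vertex $z$, and form $R^*$ anew. Outside $X$ it is
unchanged. We claim that $D$ can be routed inside $X$ through $z$.
Otherwise a contracted pole $U$ separates a component $Y'\supseteq Y$ from
$t_1$ and $t_2$, and exactly two edges join $Y'$ to $U$. If $X=W_0$, then
$d(Y')\le3$, contrary to the minimality of $W_0$. If $X$ is a $4$-pole,
these two edges form a gap. Its prefix contains $U$ and avoids $Y$,
contrary to the choice of $Y$.

Remove this passage and continue peeling. Consider an end-block containing
$z$ and no bar. Let $B$ be its set of nodes, $e\ge2$ the number of edges
from $B$ to $Y$, and $\ell$ the number of loose edges at $B$. Then
\[
3\le d(B\cup Y)=\ell+d(Y)-e .
\]
So $\ell\ge2$ unless $d(Y)=4$, $e=2$ and $\ell=1$. In that case the
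complement of $Y$ has a bridge, although $Y$ is essential. Hence the
peeling continues until only $z$ remains.

There are one or two passages. The odd edges outside $Y$ are now
determined. By Lemma~\ref{parity}(1), choose an assignment on $Y$ whose odd
terminals are the ends of the passages and which makes $\pi(V)=0$. The
first passage meets the resulting demand by a chain of releases. If there
is a second passage and it has no bar, it meets its demand directly. If it
has a bar, release that bar without making the corresponding earlier
demand. By tidiness, only the single pole represented by that bar can
become light as a result.

Extend the assignment through all pieces and $N$. Every bad pole meets $Y$,
meets $Y_1$, or is that single exceptional pole. Hence at most $2+2+1=5$
bad poles are pairwise disjoint. By Lemma~\ref{lift}, $(G,\sigma)$ admits a
nowhere-zero $6$-flow. \hfill$\Box$

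\end{document}
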